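\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\F{\mathbb{F}}
\def\R{\mathcal{R}}
\def\Hom{{\rm Hom}}
\def\GL{{\rm GL}}

\begin{document}
\title{Grassmann graphs and their metric dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the asymptotic value of the metric dimension of the Grassmann graph $J_q(n,k)$: for fixed $q$ and $k\geq 2$ it is $(1+o(1))q^n/(q^k-1)$. The lower bound comes from the density theorem of Furstenberg and Katznelson, and the upper bound from a rigidity property of linear sets on a projective line. We also show that the order of magnitude is $q^{n-2k+1}$ for fixed $n$ and $k$, and $k^2q^{n-2k+1}$ for bounded $n-2k$. For the bilinear forms graph on $m\times k$ matrices of fixed diameter $k$, the order is $q^{m-k+1}$, uniformly in $m$ and $q$.
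\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{secintro}

Fix a prime power $q$ and integers $m\geq k\geq 2$. Throughout the paper we put
$$n=m+k,\qquad e=m-k+1=n-2k+1,\qquad [j]=\frac{q^j-1}{q-1}.$$
Subspaces, dimensions and linear maps are taken over $\F_q$ unless another field is named. A line is a subspace of dimension $1$.

Let $V$ be a vector space of dimension $n$. The vertices of the Grassmann graph $J_q(n,k)$ are the $k$-dimensional subspaces of $V$, and the distance between $U$ and $W$ is $k-\dim(U\cap W)$. Let $X$ and $E$ be vector spaces of dimensions $k$ and $m$. The bilinear forms graph $H_q(m,k)$ has vertex set $\Hom(X,E)$, and the distance between $A$ and $B$ is the rank of $A-B$. These are the $q$-analogues of the Johnson and Hamming graphs. Both are distance-regular of diameter $k$, see \cite{BCN}, Chapter 9.

A set $\R$ of vertices of a graph $\Gamma$ is called resolving if every vertex is determined by its distances to the elements of $\R$. The metric dimension $\mu(\Gamma)$ is the least size of such a set. For distance-regular graphs this invariant goes back to Babai's work on the order of primitive permutation groups \cite{Babai}. A survey is given in \cite{BC}.

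The problem of determining $\mu(J_q(n,k))$ was taken up by Bailey and Meagher \cite{BM}, who proved the upper bound $[n]$. Vazquez \cite{Vaz} recently obtained a lower bound by an entropy argument. For fixed $q,k$ and $n\to\infty$ the two results read
\begin{equation}\label{eqknown}
\Bigl(\frac{k(q-1)}{(q^k-1)^2}+o(1)\Bigr)q^n\leq\mu(J_q(n,k))\leq\frac{q^n-1}{q-1}.
\end{equation}
For $k=2$, Beke \cite{Beke} lowered the upper bound to $[n]/[2]+[n-1]-1$ for even $n$. His results also give the order of magnitude $q^{n-3}$ for $k=2$, fixed $n\geq5$ and $q\to\infty$. For bilinear forms graphs there is the upper bound $q^{m+k-1}$ of \cite{FW} and \cite{GWL}, and the lower bound $(k/[k]+o(1))q^m$ of \cite{Vaz} for fixed $q,k$. For $k=2$, \cite{Beke} gives a lower bound of order $q^{m-1}$ and an upper bound of order $mq^{m-1}\log q$. Finally, Babai's general theorem gives $O(k^2mq^e\log q)$ for both families.

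In this paper we close the gap in \eqref{eqknown}. We prove in Theorem \ref{thmmain} that for all $q$ and all $k\geq2$
\begin{equation}\label{eqmain}
\mu(J_q(n,k))=(1+o(1))\,\frac{q^n}{q^k-1}\qquad(n\to\infty).
\end{equation}
We also find the order of magnitude for both families when $q$ grows. The proofs compare resolving sets with three kinds of objects from finite geometry.\\

\noindent{\it 1. Affine flats. }The right hand side of \eqref{eqmain} is asymptotically the number of $k$-dimensional subspaces needed to cover $V$. Counting only forces a resolving set to cover a proportion of about $k/[k]$ of the vectors, with multiplicity. In Section \ref{secflats} we observe that the uncovered vectors contain no affine subspace of dimension $k$. By a theorem of Furstenberg and Katznelson \cite{FK}, almost every vector must therefore be covered.\\

\noindent{\it 2. Linear sets. }For the opposite inequality we need a resolving set which covers almost every vector only once. The usual spreads are not resolving. We use the partition of $V$ into layers that is familiar from Beutelspacher's work \cite{Beu}. The distances from $U$ to the subspaces in one layer describe a linear set on the projective line over $\F_{q^m}$. In Section \ref{seclin} we show that, for a sufficiently general layer, this linear set very nearly determines $U$. This yields
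$$\mu(J_q(n,k))\leq\frac{q^n}{q^k-1}+O_{q,k}(n).$$

\noindent{\it 3. Pencils. }If $q$ or $k$ is large, much smaller resolving sets exist. Following the method of \cite{Vaz} for dual polar graphs, we take unions of random pencils. In Section \ref{secpencils} we obtain, for all parameters and with an absolute constant $C$,
\begin{align*}
\frac{km}{5e}\,q^e&\leq\mu(J_q(n,k))\leq Ckm\,q^e,\\
\frac{km}{5e}\,q^e&\leq\mu(H_q(m,k))\leq Ck^2\,q^e.
\end{align*}
Thus both metric dimensions have order $k^2q^e$ as long as $e$ is bounded. For bilinear forms graphs of fixed diameter the order is $q^e$, uniformly in $m$ and $q$. By \eqref{eqmain}, the corresponding uniform statement for Grassmann graphs is false.\\

We do not determine the leading constants in the estimates of Section \ref{secpencils}. For unrestricted parameters these estimates leave a factor $O(e)$ for Grassmann graphs and $O(\min\{e,k\})$ for bilinear forms graphs.

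\section{Resolving sets and basic estimates}\label{secbasic}

For a subspace $U\subseteq V$ of any dimension we write
$$f_U(W)=\dim(U\cap W),$$
where $W$ runs through the $k$-dimensional subspaces of $V$. Let $\R$ be a set of such $W$. We call $U$ and $U'$ {\it $\R$-equivalent} if $f_U$ and $f_{U'}$ agree on $\R$. So $\R$ resolves $J_q(n,k)$ if and only if no two distinct subspaces of dimension $k$ are $\R$-equivalent.

We identify $A\in\Hom(X,E)$ with its graph in $X\oplus E$. Then $f_A(B)=\dim\ker(A-B)$, and the same terminology applies to $H_q(m,k)$.

\begin{ex}
Suppose that $k$ divides $n$, and view $V$ as a vector space over $\F_{q^k}$. Its one-dimensional $\F_{q^k}$-subspaces form a set $\R$ of size $(q^n-1)/(q^k-1)$ which covers each nonzero vector once. Every $U$ is $\R$-equivalent to $\lambda U$ for all $\lambda\in\F_{q^k}^{\times}$. Hence $\R$ is not resolving, although it has the size appearing in \eqref{eqmain}.
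\end{ex}

\begin{lemma}\label{lemall}
Let $\dim Z>k$ and let $\R$ consist of all $k$-dimensional subspaces of $Z$. Then two $\R$-equivalent subspaces of $Z$ of dimension at most $k$ are equal.
\end{lemma}
\begin{proof}
For such a subspace $U$, the function $f_U$ attains its maximum on $\R$ exactly at the $W$ containing $U$. Since $\dim Z>k$, the intersection of these $W$ is $U$.
\end{proof}

The next proposition is the entropy bound of \cite{Vaz}, with estimates that are uniform in all parameters.

\begin{prop}\label{propentropy}
For $\Gamma=J_q(n,k)$ and for $\Gamma=H_q(m,k)$ we have $\mu(\Gamma)\geq kmq^e/(5e)$.
\end{prop}
\begin{proof}
Let $U$ be a uniformly random vertex and $W$ a fixed vertex. Each of the $[k]\leq2q^{k-1}$ lines of $W$ lies in $U$ with probability at most $q^{-m}$. The dimension of a space is at most its number of lines. So the mean of $f_U(W)$ is at most $\theta=2q^{-e}$.

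Among distributions on the nonnegative integers with mean at most $\theta$, the geometric distribution of mean $\theta$ has the largest entropy. With natural logarithms, the entropy of $f_U(W)$ is therefore at most
$$\log(1+\theta)+\theta\log(1+\theta^{-1})\leq\theta(1+e\log q)\leq5eq^{-e}\log q.$$
Here we used $1+q^e/2\leq q^e$ and $1\leq\frac32\log 2$.

The graph has at least $q^{km}$ vertices, so $U$ has entropy at least $km\log q$. If $\R$ is resolving, then $U$ is a function of the $f_U(W)$ with $W\in\R$. Subadditivity of entropy gives $km\log q\leq|\R|\cdot5eq^{-e}\log q$.
\end{proof}

\section{Relation to affine flats}\label{secflats}

Let $a_q(n,k)$ be the largest size of a subset of $\F_q^n$ which contains no affine subspace of dimension $k$. Furstenberg and Katznelson \cite{FK} proved that for fixed $q$ and $k$
\begin{equation}\label{eqfk}
\lim_{n\to\infty}q^{-n}a_q(n,k)=0.
\end{equation}
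A combinatorial proof is given in \cite{RSTT}.

\begin{prop}\label{proplower}
We have
$$\mu(J_q(n,k))\geq\frac{q^n-1-a_q(n,k)}{q^k-1}.$$
\end{prop}
\begin{proof}
Let $\R$ be resolving and let $\Omega\subset V$ be the set of vectors lying in no element of $\R$. It is stable under $\F_q^{\times}$, does not contain $0$, and has at least $q^n-1-|\R|(q^k-1)$ elements. It suffices to show that $\Omega$ contains no affine subspace of dimension $k$.

Assume that $v+Y\subseteq\Omega$ with $\dim Y=k$. Then $v\notin Y$. Choose a hyperplane $Y_0\subset Y$ and $y\in Y\setminus Y_0$, and put
$$U=Y_0+\langle v\rangle,\qquad U'=Y_0+\langle v+y\rangle.$$
Both have dimension $k$. They are distinct, since otherwise $y\in U\cap Y=Y_0$. Every vector of $U$ or $U'$ outside $Y_0$ is a nonzero multiple of a vector of $v+Y$, and hence lies in $\Omega$. So $U\cap W=Y_0\cap W=U'\cap W$ for all $W\in\R$, a contradiction.
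\end{proof}

\section{Relation to linear sets}\label{seclin}

In this section $q$ and $k$ are fixed, and all constants may depend on them. We first study a family of $q^m$ subspaces which partitions the complement of an $m$-dimensional subspace of $V$. We then treat that subspace by induction.

\subsection{One layer}\label{seclayer}

Let $E$ be the field $\F_{q^m}$, let $X\subseteq E$ be a subspace of dimension $k$, and let $V=X\times E$. We identify $0\times E$ with $E$. Put
$$W_t=\{(x,tx)\mid x\in X\},\qquad\mathcal{L}=\{W_t\mid t\in E\}.$$
Every vector of $V\setminus E$ lies in exactly one $W_t$.

For a subspace $U\subseteq V$ let $X_U\subseteq X$ be its projection to the first factor, and let $U_0=U\cap E$. We call $(r,j)=(\dim X_U,\dim U_0)$ the {\it type} of $U$. Counting the vectors of $U\setminus E$ gives
$$\sum_{t\in E}\bigl(q^{f_U(W_t)}-1\bigr)=q^j(q^r-1).$$
Hence two $\mathcal{L}$-equivalent subspaces either both lie in $E$, or have the same type $(r,j)$ with $r\geq1$.

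The image of $U\setminus\{0\}$ in $\mathbb{P}^1(E)$ is known as the linear set of $U$, and $f_U(W_t)$ is the weight of its point $(1:t)$. The question which subspaces define the same linear set has been studied for subspaces of dimension $m$, see \cite{CMP}. Pepe \cite{Pepe} approaches it through principal minors of Dickson matrices, and the determinants $c_S$ below are analogues of these minors. In our situation $\dim U$ is much smaller than $m$, and we are free to choose $X$.

\begin{definition}
Let $D=q^{2k}$. We call $X$ {\it general} if it has a basis $\xi=(\xi_1,\dotsc,\xi_k)$ at which no nonzero polynomial in $\F_q[\Xi_1,\dotsc,\Xi_k]$ of degree at most $D$ vanishes.
\end{definition}

A general $X$ exists if $m\geq(D+1)^k$. Indeed, write $E=\F_q(\omega)$ and take $\xi_l=\omega^{(D+1)^{l-1}}$. Distinct monomials of degree at most $D$ then evaluate to powers of $\omega$ with distinct exponents below $m$. Elements of large degree are used in a similar way in \cite{CV}, Section 2.1, to control intersections with all rational subspaces.

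From now on $X$ is general. Using $\xi$, we also regard its elements as linear forms in $\Xi_1,\dotsc,\Xi_k$.

Recall the Moore determinant
$$\Delta(z_1,\dotsc,z_s)=\det\bigl(z_l^{q^a}\bigr)_{0\leq a<s,\ 1\leq l\leq s},$$
with the value $1$ for $s=0$. It is $\F_q$-linear in each argument. As a polynomial, it is the product of the forms $\sum_l\lambda_lz_l$, where $\lambda$ runs through the nonzero vectors of $\F_q^s$ whose last nonzero entry is $1$ (\cite{LN}, Lemma 3.51). For a subspace $Y\subseteq E$ with basis $z_1,\dotsc,z_s$, the element
$$\delta(Y)=\Delta(z_1,\dotsc,z_s)^{q-1}\in E^{\times}$$
does not depend on the basis.

Let $U$ have type $(r,j)$ with $r\geq1$ and $s=r+j\leq k$. Choose a basis $(x_1,y_1),\dotsc,(x_r,y_r),(0,u_1),\dotsc,(0,u_j)$ of $U$, and define
$$F_U(T)=\Delta(x_1T-y_1,\dotsc,x_rT-y_r,-u_1,\dotsc,-u_j)\in E[T].$$
By the product formula, $F_U$ is a nonzero constant times $\prod_t(T-t)^{[f_U(W_t)]}$. So $\mathcal{L}$-equivalent subspaces have proportional polynomials.

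We need some coefficients of $F_U$. For a row vector $z$ over $E$ let $z^{(a)}$ be its entrywise $q^a$-th power. Write $x=(x_1,\dotsc,x_r)$, and likewise $y$ and $u$. For $S\subseteq\{0,\dotsc,s-1\}$ let $c_S$ be the determinant of the $s\times s$ matrix whose row $a$ is
$$(x^{(a)},0)\ \text{ if }a\in S,\qquad(y^{(a)},u^{(a)})\ \text{ if }a\notin S.$$
The integers $\sum_{a\in S}q^a$ are pairwise distinct. Expanding row by row, we see that the corresponding coefficient of $F_U$ is $(-1)^{s-|S|}c_S$. In particular
\begin{equation}\label{eqtop}
c_{\{0,\dotsc,r-1\}}=\Delta(x)\Delta(u)^{q^r},\qquad
c_{\{j,\dotsc,s-1\}}=(-1)^{rj}\Delta(x)^{q^j}\Delta(u),
\end{equation}
and both are nonzero.

In the next three lemmas, $U$ and $U'$ are $\mathcal{L}$-equivalent subspaces of type $(r,j)$ with $r\geq1$ and $s=r+j\leq k$.

\begin{lemma}\label{lemA}
If $X_U=X_{U'}$ and $U_0=U'_0$, then $U=U'$.
\end{lemma}
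\begin{proof}
Choose bases of $U$ and $U'$ as above, with the same $x$ and $u$, and with second coordinates $y$ and $y'$. By \eqref{eqtop} the proportional polynomials $F_U$ and $F_{U'}$ share a nonzero coefficient. Hence they are equal, and all $c_S$ agree.

Any $r$ of the vectors $x^{(0)},\dotsc,x^{(2k-2)}\in E^r$ are linearly independent over $E$. Indeed, $x_1,\dotsc,x_r$ are independent linear forms in $\Xi$. After a linear change of variables they are variables, and the terms in the expansion of the determinant are distinct monomials. So this determinant is a nonzero polynomial of degree less than $D$, and it does not vanish at $\xi$.

For $0\leq i\leq r-1$ let $S_i=\{0,\dotsc,s-1\}\setminus\{i,\dotsc,i+j\}$, a set with $r-1$ elements. Put $b_l=\Delta(y_l,u_1,\dotsc,u_j)$ for $1\leq l\leq r$. Expand $c_{S_i}$ along the rows in $S_i$. A nonzero minor in these rows uses all of the first $r$ columns except one, say the $l$-th, and the complementary minor is $b_l^{q^i}$. So, up to a sign depending only on $r,j,i$, the element $c_{S_i}$ is the determinant of the $r\times r$ matrix with rows $b^{(i)}$ and $x^{(a)}$, $a\in S_i$.

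Let $\beta_l=\Delta(y_l-y'_l,u_1,\dotsc,u_j)$. Subtracting the expressions for $U$ and $U'$ shows that $\beta^{(i)}$ lies in the $E$-span of the $x^{(a)}$ with $a\in S_i$. For a set $I$ of indices denote the $E$-span of the $x^{(a)}$, $a\in I$, by $\langle I\rangle$. Raising to the power $q^{r-1-i}$ we obtain
$$\beta^{(r-1)}\in\langle L_i\cup M_i\rangle,$$
where
$$L_i=\{r-1-i,\dotsc,r-2\},\qquad M_i=\{r+j,\dotsc,2r+j-2-i\}.$$
These are subsets of $\{0,\dotsc,2k-2\}$ with $i$ and $r-1-i$ elements.

We show by induction that $\beta^{(r-1)}\in\langle M_i\rangle$ for all $i$. This holds for $i=0$, as $L_0$ is empty. For $i\geq1$ the sets $L_i$ and $M_{i-1}$ are disjoint and together index $r$ independent vectors. Since $M_i\subset M_{i-1}$, we get
$$\langle M_{i-1}\rangle\cap\langle L_i\cup M_i\rangle=\langle M_i\rangle,$$
which is the induction step. As $M_{r-1}$ is empty, $\beta=0$. By the product formula this means $y_l-y_l'\in U_0$ for all $l$, and so $U=U'$.
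\end{proof}

It remains to recover $X_U$ and $U_0$. The argument depends on whether $U$ meets $E$.

\begin{lemma}\label{lemB}
Assume that $j\geq1$. Then
\begin{equation}\label{eqdelta}
\delta(X_U)^{[j]}\,\delta(U_0')^{[r]}=\delta(X_{U'})^{[j]}\,\delta(U_0)^{[r]}.
\end{equation}
If moreover $U_0=U_0'$, then $U=U'$.
\end{lemma}
\begin{proof}
The second determinant in \eqref{eqtop}, divided by the first, is equal to $(-1)^{rj}\delta(X_U)^{[j]}/\delta(U_0)^{[r]}$. It is the same for $U$ and $U'$, which proves \eqref{eqdelta}.

If $U_0=U'_0$, then $\delta(X_U)^{[j]}=\delta(X_{U'})^{[j]}$. The two sides are values at $\xi$ of polynomials of degree $(q^r-1)[j]<D$, so these polynomials are equal. Their irreducible factors are the nonzero linear forms in $X_U$ and in $X_{U'}$, respectively. Hence $X_U=X_{U'}$, and Lemma \ref{lemA} applies.
\end{proof}

\begin{lemma}\label{lemC}
Assume that $j=0$. Then $U=U'$, or both are contained in the same $W_t$.
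\end{lemma}
\begin{proof}
If $U\subseteq W_t$, then $f_{U'}(W_t)=r$ and hence $U'\subseteq W_t$. By Lemma \ref{lemA} it therefore suffices to derive a contradiction from the assumption that $X_U\neq X_{U'}$ and that $U$ lies in no $W_t$.

Let $P$ and $P'$ be the sets of lines of $X_U$ and $X_{U'}$. Each $p\in P$ lifts to a unique line of $U$, which lies in $W_{t_p}$ for a unique $t_p\in E$. Define $t'_{p'}$ for $p'\in P'$ in the same way. Each value $t$ occurs $[f_U(W_t)]$ times in both families. So there is a bijection $\pi:P'\to P$ with $t'_{p'}=t_{\pi(p')}$.

For a family $\tau=(\tau_p)_{p\in P}$ consider the maps
$$\alpha(w)=\tau_{\langle w\rangle}\,w\quad(0\neq w\in X_U),\qquad
\alpha'(w)=\tau_{\pi(\langle w\rangle)}\,w\quad(0\neq w\in X_{U'}),$$
extended by $\alpha(0)=\alpha'(0)=0$. They commute with multiplication by $\F_q$. The condition that both are additive is a homogeneous linear system in the $[r]$ unknowns $\tau_p$. Its coefficients lie in $X$, so they are linear forms in $\Xi$ evaluated at $\xi$.

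Constant families are solutions, and $(t_p)$ is a nonconstant solution over $E$. Hence all minors of size $[r]-1$ of the system vanish at $\xi$. They have degree less than $D$, so they vanish identically. It follows that the system has a nonconstant solution $\tau$ over the rational function field $\F_q(\Xi_1,\dotsc,\Xi_k)$. We continue to work in this field.

Choose $z\in X_U\setminus X_{U'}$ and let $v$ be the valuation given by the order of vanishing along $z=0$. Then $v(z)=1$, and $v(w)=0$ for all $w\in X\setminus\langle z\rangle$. Choose $p_1\in P$ with $\tau_{p_1}\neq\tau_{\langle z\rangle}$. After subtracting a constant from $\tau$ and rescaling, we may assume that $\tau_{p_1}=0$ and $v(\tau_{\langle z\rangle})=-1$. Let $N$ be the number of $p\in P$ with $v(\tau_p)\geq0$. Then $N\geq1$.

Since $\alpha$ and $\alpha'$ are $\F_q$-linear, the sets
$$\{w\in X_{U'}\mid v(\alpha'(w))\geq0\},\qquad\{w\in X_U\mid v(\alpha(w))\geq0\}$$
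are subspaces. The first has exactly $N$ lines. The second has exactly $N+1$ lines, the additional one being $\langle z\rangle$. But the number of lines in a nonzero subspace is congruent to $1$ modulo $q$. This is the required contradiction.
\end{proof}

\subsection{The induction}

Lemma \ref{lemC} suggests which property should be carried through the induction.

\begin{definition}
A set $\R$ of $k$-dimensional subspaces of a vector space is {\it almost separating} if any two distinct $\R$-equivalent subspaces of dimension at most $k$ lie in a common element of $\R$.
\end{definition}

Such a set is resolving, since an element of $\R$ contains only one subspace of dimension $k$.

We keep the notation of Section \ref{seclayer}. Call a $k$-dimensional subspace $W\subseteq E$ {\it exceptional} if there are $r,j\geq1$ with $r+j\leq k$, subspaces $X_1,X_2\subseteq X$ of dimension $r$, and distinct subspaces $Y_1,Y_2\subseteq W$ of dimension $j$ such that
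\begin{equation}\label{eqexc}
\delta(X_1)^{[j]}\,\delta(Y_2)^{[r]}=\delta(X_2)^{[j]}\,\delta(Y_1)^{[r]}.
\end{equation}

\begin{lemma}\label{lemexc}
There is a constant $C_0$, depending only on $q$ and $k$, such that the proportion of exceptional subspaces among all $k$-dimensional subspaces of $E$ is at most $C_0q^{-m}$.
\end{lemma}
\begin{proof}
We count ordered bases $w=(w_1,\dotsc,w_k)\in E^k$ of exceptional subspaces. Fix $r,j,X_1,X_2$, and fix the two distinct subspaces of $\F_q^k$ which correspond to $Y_1,Y_2$ under the basis $w$. The number of these choices is bounded in terms of $q$ and $k$.

Now \eqref{eqexc} is a polynomial equation in $w$ over $E$ of degree at most $(q^j-1)[r]\leq q^k$. It is nontrivial, because its two sides are nonzero and have different sets of linear factors. It therefore has at most $q^kq^{m(k-1)}$ solutions in $E^k$. The number of linearly independent $k$-tuples is at least $q^{mk}\prod_{i\geq1}(1-q^{-i})\geq q^{mk}/4$. The lemma follows.
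\end{proof}

\begin{prop}\label{propstep}
Let $m\geq(D+1)^k$ and put $C_1=[k+1]C_0$. If $\F_q^m$ has an almost separating set of size $N$, then $\F_q^{m+k}$ has one of size at most
$$N+q^m+C_1Nq^{-m}.$$
\end{prop}
\begin{proof}
Choose a general $X\subset E$ and let $V=X\times E$. Transport the given set to $E$ by a uniformly random linear isomorphism $\F_q^m\to E$. Each of its elements becomes a uniformly random subspace. By Lemma \ref{lemexc}, some isomorphism yields an almost separating set $\R_E$ in $E$ with at most $C_0Nq^{-m}$ exceptional elements.

For each exceptional $W\in\R_E$ choose a subspace $Z_W\subseteq E$ of dimension $k+1$ containing $W$. Let $\R$ consist of $\R_E$, of $\mathcal{L}$, and of the $[k+1]$ hyperplanes of each $Z_W$. Its size is as claimed.

Let $U,U'\subseteq V$ be $\R$-equivalent and of dimension at most $k$. We have to show that they are equal or lie in a common element of $\R$. If both lie in $E$, this holds by the choice of $\R_E$. Otherwise they have the same type $(r,j)$ with $r\geq1$. The case $j=0$ is Lemma \ref{lemC}.

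Let $j\geq1$. The subspaces $U_0$ and $U_0'$ are equivalent with respect to all elements of $\R$ that lie in $E$. Assume that $U_0\neq U'_0$. Then both lie in some $W\in\R_E$, and $W$ is exceptional by \eqref{eqdelta}. So $\R$ contains all hyperplanes of $Z_W$, which contradicts Lemma \ref{lemall}. Hence $U_0=U'_0$, and $U=U'$ by Lemma \ref{lemB}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thmmain}
For every prime power $q$ and every $k\geq2$ there is a constant $C_{q,k}$ such that for all $n\geq2k$
$$\frac{q^n-1-a_q(n,k)}{q^k-1}\leq\mu(J_q(n,k))\leq\frac{q^n}{q^k-1}+C_{q,k}\,n.$$
In particular,
$$\lim_{n\to\infty}q^{-n}\mu(J_q(n,k))=\frac{1}{q^k-1}.$$
\end{thm}
\begin{proof}
By Proposition \ref{proplower} and \eqref{eqfk}, only the upper bound remains to be shown. For $d>k$ let $N_d$ be the least size of an almost separating set in $\F_q^d$. Such sets exist by Lemma \ref{lemall}.

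Choose $m_0\geq(D+1)^k$ with $q^{m_0}\geq C_1$, and choose $C_2\geq1$ with $N_d\leq C_2$ for $k<d<m_0+k$. Then $N_d\leq C_2q^d$ for all $d>k$. Indeed, if $m\geq m_0$ and $N_m\leq C_2q^m$, Proposition \ref{propstep} gives
$$N_{m+k}\leq N_m+q^m+C_1C_2\leq3C_2q^m\leq C_2q^{m+k}.$$
The first of these inequalities thus holds for all $m\geq m_0$. Iterating it, we find
$$\mu(J_q(n,k))\leq N_n\leq C_2+C_1C_2n+\sum_{i\geq1}q^{n-ik}.$$
The last sum is $q^n/(q^k-1)$.
\end{proof}

\begin{remark}
The vertices of $H_q(m,k)$ are the subspaces of type $(k,0)$. By Lemma \ref{lemA} they are resolved by $\mathcal{L}$ alone. So for $m\geq(D+1)^k$ we have an explicit resolving set of size $q^m$.

For $q=k=2$ this is asymptotically optimal. To see this, let $\R$ resolve $H_2(m,2)$ and let $x_1,x_2$ be a basis of $X$. Put $\Omega_i=E\setminus\{B(x_i)\mid B\in\R\}$. If $A(x_i)\in\Omega_i$ for $i=1,2$, then $\ker(A-B)\subseteq\langle x_1+x_2\rangle$ for all $B\in\R$. The restriction of $f_A$ to $\R$ then depends only on $A(x_1+x_2)$. Hence $|\Omega_1||\Omega_2|\leq2^m$, and $|\R|\geq2^m-2^{m/2}$.
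\end{remark}

\section{Relation to pencils}\label{secpencils}

We now let all parameters vary. The sets constructed here have a slightly stronger property than being resolving, which we need in Section \ref{seclong}.

\begin{definition}
A set $\R$ of vertices of $J_q(n,k)$ or $H_q(m,k)$ is {\it sharply resolving} if for every ordered pair of distinct vertices $U,U'$ there is a $W\in\R$ with $f_U(W)=1$ and $f_{U'}(W)=0$.
\end{definition}

\subsection{The general case}

Choosing vertices independently at random loses a factor $\log q$. Vazquez \cite{Vaz} avoids this loss for dual polar graphs by sampling whole pencils. Unions of random projective lines were used earlier by H\'eger and Nagy \cite{HN} to construct strong blocking sets. We use the following families, which depend on $e$ parameters.

A {\it pencil} in $J_q(n,k)$ is a set $\{W\mid Y\subset W\subset Z\}$, where $Y\subset Z$ have dimensions $k-1$ and $m+1$. It has $[e+1]\leq2q^e$ elements. A {\it pencil} in $H_q(m,k)$ is a set $\{B+\ell\otimes w\mid w\in F\}$, where $B\in\Hom(X,E)$, where $\ell$ is a nonzero linear form on $X$, and where $F\subset E$ has dimension $e$. It has $q^e$ elements. A random pencil is obtained by choosing the defining data uniformly. Put
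$$\eta=\prod_{i\geq1}(1-q^{-i}),\qquad\eta'=(1-q^{-1})\prod_{i\geq1}(1-q^{-i}-q^{-i-1}).$$
Both are positive, and $\eta>1/4$. Each of our two graphs has at most $q^{km}/\eta$ vertices.

\begin{lemma}\label{lempencil}
Let $U\neq U'$ be vertices of either graph. With probability at least $\eta\eta'$, a random pencil contains a vertex $W$ with $f_U(W)=1$ and $f_{U'}(W)=0$.
\end{lemma}
\begin{proof}
Let $\mathcal{W}$ be the set of vertices $W$ with $f_U(W)=1$. In each case we exhibit an event of probability at least $\eta$, conditionally on which the pencil contains a uniformly distributed element of $\mathcal{W}$. We then show that $f_{U'}$ vanishes on a proportion at least $\eta'$ of $\mathcal{W}$.

\underline{Case 1: $J_q(n,k)$.}
Choose a uniformly random flag $Y\subset Z'\subset Z$ with $\dim Z'=m$. Since $U$ has $q^{km}$ complements, the event $U\cap Z'=0$ has probability at least $\eta$. On this event $U\cap Z$ is a line outside $Y$, and $W=Y+(U\cap Z)$ lies in the pencil and in $\mathcal{W}$. The construction is equivariant under the stabilizer of $U$ in $\GL(V)$, which is transitive on $\mathcal{W}$. So $W$ is conditionally uniform.

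A uniform element of $\mathcal{W}$ is also obtained as $\langle w_0,\dotsc,w_{k-1}\rangle$. Here $w_0\in U\setminus\{0\}$ and $w_1,\dotsc,w_{k-1}\in V$ are chosen uniformly, conditionally on $w_1,\dotsc,w_{k-1}$ being linearly independent modulo $U$. It suffices to bound from below the unconditional probability that this condition holds and that $w_0,\dotsc,w_{k-1}$ are independent modulo $U'$. We have $w_0\notin U'$ with probability at least $1-q^{-1}$. For $1\leq i<k$ the vector $w_i$ has to avoid
$$U+\langle w_1,\dotsc,w_{i-1}\rangle\quad\text{and}\quad U'+\langle w_0,\dotsc,w_{i-1}\rangle.$$
Given the earlier vectors, it does so with probability at least $1-q^{i-1-m}-q^{i-m}$. As $m\geq k$, the product of these bounds is at least $\eta'$.

\underline{Case 2: $H_q(m,k)$.}
Write $A,A'$ for the two vertices. With probability at least $\eta$, the map $A-B$ induces an isomorphism between the $(k-1)$-dimensional spaces $\ker\ell$ and $E/F$. On this event there is a unique $x\in X$ with $\ell(x)=1$ and $w=(A-B)(x)\in F$. Put $W=B+\ell\otimes w$. Then $M=A-W$ has kernel $\langle x\rangle$. The distribution of $(A-B,\ell,F)$ is invariant under $\GL(X)\times\GL(E)$, and $M$ depends equivariantly on this triple. So $M$ is conditionally uniform among the maps of rank $k-1$.

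Put $G=A-A'\neq0$. We want $A'-W=M-G$ to be injective. A uniform $M$ is obtained by choosing a uniform basis $x_0,\dotsc,x_{k-1}$ of $X$ and setting $M(x_0)=0$ and $M(x_i)=w_i$ for $i\geq1$. Here the $w_i\in E$ are chosen uniformly, conditionally on being linearly independent. Again we estimate the unconditional probability. We have $G(x_0)\neq0$ with probability at least $1-q^{-1}$. For $1\leq i<k$ the vector $w_i$ has to avoid
$$\langle w_1,\dotsc,w_{i-1}\rangle\quad\text{and}\quad G(x_i)+(M-G)\langle x_0,\dotsc,x_{i-1}\rangle.$$
These sets have at most $q^{i-1}$ and $q^i$ elements. We obtain the same product as in Case 1.
\end{proof}

\begin{prop}\label{propsharp}
There is an absolute constant $C'$ such that $J_q(n,k)$ and $H_q(m,k)$ have sharply resolving sets of size at most $C'kmq^e$.
\end{prop}
\begin{proof}
We have
$$1-\eta\eta'\leq q^{-1}+\sum_{i\geq1}(2q^{-i}+q^{-i-1})\leq6/q,$$
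which is at most $q^{-1/2}$ for $q\geq36$. For the finitely many other $q$ we have $1-\eta\eta'<1$. Hence $1-\eta\eta'\leq q^{-\gamma}$ for an absolute constant $\gamma>0$.

There are at most $16q^{2km}\leq q^{3km}$ ordered pairs of vertices. Take $\lfloor3km/\gamma\rfloor+1$ independent random pencils. By Lemma \ref{lempencil}, the expected number of pairs for which all of them fail is less than $1$. For some choice their union is therefore sharply resolving. Each pencil has at most $2q^e$ elements.
\end{proof}

\subsection{Long matrices}\label{seclong}

For bilinear forms graphs we can remove the factor $m$ by reducing to square matrices.

\begin{lemma}\label{lemlong}
Let $m\geq2k$. If $H_q(k,k)$ has a sharply resolving set of size $N$, then $H_q(m,k)$ has one of size $Nq^{m-k}$.
\end{lemma}
\begin{proof}
Write $E=E_0\oplus E_1$, where $\dim E_0=k$ and where $E_1$ is the field $\F_{q^{m-k}}$. As $m-k\geq k$, we may regard $X$ as a subspace of $E_1$. Let $\R_0\subseteq\Hom(X,E_0)$ be the given set. For $B\in\R_0$ and $t\in E_1$ define $B_t\in\Hom(X,E)$ by $B_t(x)=(B(x),tx)$. We show that the $B_t$ form a sharply resolving set.

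Let $A=(A_0,A_1)$ and $A'=(A_0',A_1')$ be distinct. Whenever $\ker(A_0-B)$ is a line $\langle x\rangle$, the choice $t=A_1(x)/x$ gives $\ker(A-B_t)=\langle x\rangle$. It remains to choose such a $B$ for which $A'-B_t$ is injective.

If $A_0\neq A_0'$, take $B\in\R_0$ with $f_{A_0}(B)=1$ and $f_{A'_0}(B)=0$. Then already the first component of $A'-B_t$ is injective.

If $A_0=A_0'$, choose $G\in\Hom(X,E_0)$ with $\ker G=\ker(A_1-A_1')$. Then $G\neq0$. Take $B\in\R_0$ such that $\ker(A_0-B)$ is a line $\langle x\rangle$ and $A_0-G-B$ is injective. Then $G(x)\neq0$, and so $A_1'(x)\neq A_1(x)=tx$. The kernel of $A'-B_t$ lies in $\langle x\rangle$ and does not contain $x$. Hence it is zero.
\end{proof}

\begin{thm}\label{thmuniform}
There is an absolute constant $C$ such that for all prime powers $q$ and all $m\geq k\geq2$, with $n=m+k$ and $e=m-k+1$,
\begin{align*}
\frac{km}{5e}\,q^e&\leq\mu(J_q(n,k))\leq Ckm\,q^e,\\
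\frac{km}{5e}\,q^e&\leq\mu(H_q(m,k))\leq Ck^2\,q^e.
\end{align*}
\end{thm}
\begin{proof}
The lower bounds are Proposition \ref{propentropy}. Put $C=2C'$. Proposition \ref{propsharp} gives the first upper bound, and also the second one if $m<2k$. For $m\geq2k$ apply Lemma \ref{lemlong} to a sharply resolving set of $H_q(k,k)$ of size at most $C'k^2q$.
\end{proof}

Using $\max\{k,e\}\leq m\leq k+e$ we obtain the following.

\begin{cor}
\begin{enumerate}
\item For fixed $n\geq2k\geq4$ we have $\mu(J_q(n,k))=\Theta(q^{n-2k+1})$ as $q\to\infty$.
\item If $e$ is bounded, then $\mu(J_q(n,k))$ and $\mu(H_q(m,k))$ are $\Theta(k^2q^e)$, uniformly in $k$ and $q$. In particular $\mu(J_q(2k,k))$ and $\mu(H_q(k,k))$ are $\Theta(k^2q)$.
\item For fixed $k\geq2$ we have $\mu(H_q(m,k))=\Theta(q^{m-k+1})$, uniformly in $m\geq k$ and $q$.
\end{enumerate}
\end{cor}

\begin{remark}
The factor $km$ in the upper bound for Grassmann graphs cannot be replaced by a function of $k$ alone. By Theorem \ref{thmmain}, the quotient $\mu(J_q(n,k))/q^e$ tends to $q^{2k-1}/(q^k-1)>q^{k-1}$ as $n\to\infty$, and this is unbounded in $q$.
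\end{remark}

\end{document}
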